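\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\def\J{\mathrel{\mathscr J}}
\def\leJ{\leq_{\mathscr J}}
\def\Jn{J^{\not\hskip 1pt\uparrow}}
\def\Ann{\mathrm{Ann}_S}
\def\Ind{\mathrm{Ind}}
\def\Coind{\mathrm{Coind}}
\def\p{\varphi}
\def\til{\widetilde}
\def\ov{\overline}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\title{Simple Modules of Semigroups over Arbitrary Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the semigroups for which the Clifford--Munn--Ponizovski{\u\i} theorem holds over all semirings. They are the epigroups with no infinite descending chain of idempotents whose nil factors are locally nilpotent. For these semigroups we classify the simple, minimal and irreducible modules over any semiring, commutative or not. The three conditions are already forced by the simple modules over any one semiring that is not a ring of positive characteristic, and among commutative semirings this exception is exact.
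\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the parametrization of the representations of a semigroup by those of its maximal subgroups. Over a semiring there are three kinds of module to parametrize. A \emph{simple} module has no non-trivial quotient, a \emph{minimal} module has no non-trivial submodule, and an \emph{irreducible} module is both simple and minimal. Over a ring there is no difference.

For finite semigroups and fields the parametrization goes back to Clifford~\cite{Clifford}, Munn~\cite{Munn57} and Ponizovski{\u\i}~\cite{Poni}. Its first step attaches to an irreducible module a $\mathscr J$-class, called the apex. Its second step recovers the module from a module over a maximal subgroup of the apex. Munn~\cite{Munn60} extended the theory to representations of finite degree of semigroups with the minimal condition on principal ideals; see~\cite[Chapter~5]{CP}. Ganyushkin, Mazorchuk and Steinberg~\cite{GMS} treated finite semigroups over commutative rings. Izhakian, Rhodes and Steinberg~\cite[Theorem~3.5]{IRS} then classified the irreducible and minimal modules of a finite semigroup over a commutative semiring in terms of modules over its maximal subgroups. Their classification of simple modules is confined to the boolean semiring $\mathbb B$, where it comes from a duality for finite lattices. All three kinds of module were later determined for a number of particular semirings, among them some group semirings of finite groups, by Chen \textit{et al.}~\cite{Chen}.

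Our aim is to prove the theorem of Izhakian, Rhodes and Steinberg in the greatest generality in which it is true, and to complete it by the simple modules. Call a semigroup \emph{apical} if it is an epigroup, has no infinite descending chain of idempotents, and all its nil ideal factors are locally nilpotent. This class contains the finite semigroups, and also every regular or locally finite semigroup satisfying the chain condition. For an apical semigroup we classify the simple, minimal and irreducible modules over an arbitrary semiring (Theorem~\ref{main}). No other semigroup admits such a classification. Indeed, if $k$ is any semiring other than a ring of positive characteristic, then every simple $kS$-module has an apex if and only if $S$ is apical (Theorem~\ref{range}). As far as we know, this equivalence is new even for $k=\mathbb C$. We also show that the maximal subgroups, finite or not, contribute nothing to the list of simple modules beyond ordinary ring theory (Theorem~\ref{list}). Finally, a single non-apical semigroup shows that every commutative ring of positive characteristic has to be excluded from the equivalence (Theorem~\ref{charp}).

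Our use of induction and coinduction follows~\cite{GMS,IRS} and originates with Green~\cite[Chapter~6]{Green}. Two ingredients on nil semigroups have close predecessors. Kozhukhov~\cite{Kozh} proved that a semigroup is nil and locally finite if its contracted ring over a ring of characteristic zero is Jacobson radical; the ring case of Proposition~\ref{nilfactor} is a form of this result. The cancellation argument of Section~\ref{poschar} appears, in characteristic two, in a recent preprint of OpenAI~\cite{OpenAI}.

\section{Preliminaries}
Throughout, $S$ is a semigroup, not necessarily finite, and $S^1$ is $S$ with a new identity adjoined. The empty set counts as an ideal. We write $s\leJ t$ if $s\in S^1tS^1$, and $s\J t$ for the associated equivalence. For a $\mathscr J$-class $J$, the elements that do not lie $\mathscr J$-above $J$ form an ideal $\Jn$. A $\mathscr J$-class is \emph{regular} if it contains an idempotent. Idempotents are ordered by $f\leq e$ if $f\in eSe$. The next two facts are standard~\cite{CP}. We give the proofs because $S$ may be infinite.

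\begin{Fact}\label{lift}
If $e,f$ are idempotents with $f\leJ e$, then there is an idempotent $f'\leq e$ with $f'\J f$.
\end{Fact}
\begin{proof}
If $f=aeb$, then $f'=ebfae$ is idempotent and $af'b=f$.
\end{proof}

Call a $\mathscr J$-class $J$ \emph{primitive} if it contains an idempotent $e$ that is minimal among the idempotents of $J$. In that case let $G$ be the group of units of $eSe$, and put $R=eS\cap J$ and $L=Se\cap J$.

\begin{Fact}\label{rees}
With this notation, the following hold.
\begin{enumerate}
\item For each $r\in R$ there is $l\in L$ with $rl=e$, and dually. Hence $G$ acts freely on the left of $R$ and on the right of $L$.
\item $eSe\cap J=G$.
\item Distinct idempotents of $J$ are incomparable, so any of them may serve as $e$.
\item If $t,t^2\in J$, then $t$ lies in a subgroup of $S$.
\end{enumerate}
\end{Fact}
\begin{proof}
Given $r\in R$, write $e=arb$ with $a\in eSe$ and $b\in Se$. Then $f=rba$ is an idempotent of $eSe$ and $afrb=e$. So $f\in J$, whence $f=e$, and $l=ba$ proves (1). By (1), an element of $eSe\cap J$ has a right and a left inverse in $eSe$. This gives (2).

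Let $h\leq f$ be idempotents of $J$. Write $f=aeb$ and put $l=fae$, $r=ebf$, so that $lr=f$. Then $rhl$ is an idempotent of $eSe$ with $l(rhl)r=h$. Hence $rhl=e$ and $h=lr=f$, proving (3).

For (4), write $t=lr$ with $l\in L$ and $r\in R$. Since $t^2\in J$, the element $g=rl$ lies in $G$. The map $h\mapsto lhg^{-1}r$ is a homomorphism $G\to S$ sending $g$ to $t$.
\end{proof}

Note that the sets $eS\setminus R$, $Se\setminus L$ and $eSe\setminus G$ are contained in $\Jn$.

A \emph{nil factor} of $S$ is a pair of ideals $I'\subseteq I$, written $I/I'$, such that each element of $I$ has a power in $I'$. It is \emph{locally nilpotent} if for each finite $F\subseteq I$ there is $n$ with $F^n\subseteq I'$.

\begin{Def}[Apical semigroup]
The semigroup $S$ is \emph{apical} if:
\begin{enumerate}
\item[(A1)] $S$ is an epigroup, that is, each element has a power lying in a subgroup;
\item[(A2)] $S$ has no infinite chain of idempotents $e_1>e_2>\cdots$;
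\item[(A3)] every nil factor of $S$ is locally nilpotent.
\end{enumerate}
\end{Def}

Under (A2), every regular $\mathscr J$-class is primitive.

\begin{Example}
A locally finite semigroup satisfying (A2) is apical, since finite nil semigroups are nilpotent. An instance is $[0,1]$ under truncated addition, which does not have the minimal condition on principal ideals.

A regular semigroup satisfying (A2) is also apical. By Fact~\ref{lift} it has no infinite descending chain of $\mathscr J$-classes, so for each $s$ we have $s^n\J s^{2n}$ for some $n$, and Fact~\ref{rees}(4) gives (A1). Its nil factors are trivial, because its ideals are generated by idempotents. This covers all groups and all full matrix monoids over fields.

The three conditions are independent. The infinite cyclic semigroup fails only (A1), and $(\mathbb N,\max)$ fails only (A2). The square-free words on three letters, with all other words identified to zero, fail only (A3).
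\end{Example}

A semiring $k$ has an absorbing zero and a unit $1\neq 0$, and need not be commutative. Observe that $k$ is a ring of positive characteristic precisely when some non-empty sum $1+\cdots+1$ vanishes. A \emph{$kS$-module} is a right $k$-module on which $S$ acts on the right by $k$-linear maps. Equivalently, it is a unitary right module over the semiring $kS^1$, in which $k$ commutes with $S^1$. Modules over a group are taken to be unitary. For $X\subseteq S^1$, we write $kX$ for the set of linear combinations of elements of $X$.

\begin{Def}
A $kS$-module $M$ with $MS\neq 0$ is \emph{simple} if it has exactly two congruences, \emph{minimal} if it has exactly two submodules, and \emph{irreducible} if it is both.
\end{Def}

A non-zero homomorphism from a simple module is injective, and a non-zero homomorphism to a minimal module is surjective. If $N$ is a submodule of $M$, then \emph{congruence modulo $N$} relates $m$ and $m'$ when $m+n=m'+n'$ for some $n,n'\in N$. The following construction combines ideas from~\cite{Zum} and~\cite[Proposition~4.1]{IRS}.

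\begin{Lemma}\label{dichotomy}
Let $M$ be a unitary module over a semiring $A$, and let $U$ be the submodule of additively invertible elements. Put $m\approx m'$ if $ma\in U\iff m'a\in U$ for all $a\in A$. Then $\approx$ is a congruence, its zero class is $U$, and $m+m\approx m$ for all $m$.

Consequently, if $M$ has exactly two congruences and is not an additive group, then its addition is idempotent and its elements are determined by their annihilators in $A$.
\end{Lemma}
\begin{proof}
The first assertions hold because a sum lies in $U$ if and only if both summands do. If $M\neq U$, then $\approx$ is not universal. Under the final hypothesis it is therefore equality, and $U=0$.
\end{proof}

\section{Existence of an apex}
For a $kS$-module $M$, the set $\Ann(M)=\{s\in S\mid Ms=0\}$ is an ideal.

\begin{Def}[Apex]
A primitive $\mathscr J$-class $J$ is an \emph{apex} of $M$ if $\Ann(M)=\Jn$.
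\end{Def}

Equivalently, $\Jn$ annihilates $M$ and an idempotent $e\in J$ does not. An apex is unique if it exists. For finite $S$ this is Munn's notion, as used in~\cite{GMS,IRS}. In general, primitivity is exactly what is needed to have $eSe\cap J=G$, and thus to pass to the maximal subgroup.

In the finite case one finds the apex by choosing a minimal $\mathscr J$-class outside the annihilator. The next lemma replaces this choice.

\begin{Lemma}\label{prime}
Let $M$ be a simple or minimal $kS$-module, let $P=\Ann(M)$, and let $I,I'$ be ideals not contained in $P$. Then:
\begin{enumerate}
\item $I\cap I'\nsubseteq P$;
\item there is a finite set $F\subseteq I$ with $F^n\nsubseteq P$ for all $n\geq 1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We first claim that $mI\neq 0$ whenever $m\neq 0$. If $M$ is minimal, this holds because $\{m\mid mI=0\}$ is a proper submodule. If $M$ is simple, it holds because the relation ``$ms=m's$ for all $s\in I$'' is a congruence that is not universal. The same applies to $I'$. Hence $mss'\neq 0$ for some $m\in M$, $s\in I$ and $s'\in I'$, which proves (1).

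Fix $m\neq 0$, so that $m\,kI$ is a non-zero submodule. If $M$ is minimal, this submodule contains $m$. If $M$ is simple, congruence modulo it is universal. In either case there are $a,b\in kI$ with
\[m+ma=mb.\]
Let $F$ be the union of the supports of $a$ and $b$, and suppose that $F^n\subseteq P$ for some $n$. Take the largest $j\geq 0$ with $mF^j\neq 0$, where $F^0=\{1\}$, and choose $w\in F^j$ with $mw\neq 0$. Since $aw,bw\in kF^{j+1}$, multiplying the displayed equation by $w$ gives $mw=0$. This contradiction proves (2).
\end{proof}

\begin{Thm}\label{haveapex}
If $S$ is apical and $k$ is any semiring, then every simple or minimal $kS$-module has an apex.
\end{Thm}
\begin{proof}
Let $P$ be the annihilator of the module. We claim that each ideal $I\nsubseteq P$ contains an idempotent outside $P$. Suppose not. By (A1), each $s\in I$ has a power $s^n$ in a subgroup. The identity of this subgroup lies in $I$, hence in $P$, and so $s^n\in P$. Thus $I/(I\cap P)$ is a nil factor, and (A3) contradicts Lemma~\ref{prime}(2).

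Applying the claim to $I=S$ and using (A2), we find an idempotent $e$ that is minimal among the idempotents outside $P$. Its $\mathscr J$-class $J$ is primitive, and $P\subseteq\Jn$ because $e\notin P$.

Conversely, let $s\notin P$. By Lemma~\ref{prime}(1) and the claim, the ideal $S^1sS^1\cap S^1eS^1$ contains an idempotent $f\notin P$. Fact~\ref{lift} gives an idempotent $f'\leq e$ with $f'\J f$. Then $f'\notin P$, so $f'=e$ and $e\leJ s$. Therefore $P=\Jn$.
\end{proof}

\subsection{Modules without an apex}
We turn to the converse. All our examples come from the following observation.

\begin{Lemma}\label{zorn}
Let $M$ be a $kS$-module generated by an element $m\neq 0$ such that $ma=m$ for some $a\in kS$. Then $M$ has a simple quotient in which the image of $m$ is non-zero.
\end{Lemma}
\begin{proof}
By Zorn's lemma, some congruence is maximal among those not relating $m$ to $0$. Any larger congruence is universal, as $m$ generates $M$. The quotient is not annihilated by $S$ because $ma=m$.
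\end{proof}

\begin{Prop}\label{chains}
Let $k$ be any semiring. If every simple $kS$-module has an apex, then $S$ satisfies \textup{(A1)} and \textup{(A2)}.
\end{Prop}
\begin{proof}
Let $T$ be a non-empty commutative subsemigroup of $S$, and let $Q$ be the ideal of all $s\in S$ with $T\cap S^1sS^1=\emptyset$. For $s,s'\in S^1$, put $s\sim s'$ if $ts=t's'$ for some $t,t'\in T$. Since $T$ is commutative, $\sim$ is a right congruence. The classes meeting $Q$ form an $S$-invariant set $X_0$. The class $m$ of $1$ is not in $X_0$, for $t=t'q$ with $t,t'\in T$ and $q\in Q$ would contradict the definition of $Q$.

Let $M$ be the free $k$-module on the classes outside $X_0$. Let $S$ act by right multiplication, with the classes in $X_0$ read as $0$. Then $Q$ annihilates $M$, the element $m$ generates $M$, and $mt=m$ for all $t\in T$. Lemma~\ref{zorn} gives a simple module whose annihilator contains $Q$ and misses $T$. This annihilator is therefore $Q$.

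By hypothesis, $Q=\Jn$ for a primitive class $J$. Since $J\cap Q=\emptyset$, some $t_0\in T$ lies $\mathscr J$-below $J$. Since $T\cap Q=\emptyset$, all of $T$ lies $\mathscr J$-above $J$. Hence $t_0\in J$ and $t_0T\subseteq J$.

If $T$ is generated by an element $s$, then the power $t_0$ of $s$ lies in a subgroup by Fact~\ref{rees}(4). This is (A1). If $T$ were a chain of idempotents $e_1>e_2>\cdots$, with $t_0=e_i$, then $e_i,e_{i+1}\in J$ would contradict Fact~\ref{rees}(3). This is (A2).
\end{proof}

For rings, the next result is essentially due to Kozhukhov~\cite{Kozh}. We prove it in the form we need.

\begin{Prop}\label{nilfactor}
Let $k$ be a semiring that is not a ring of positive characteristic. If $S$ has a nil factor $I/I'$ that is not locally nilpotent, then some simple $kS$-module has no apex.
\end{Prop}
\begin{proof}
Choose a finite $F\subseteq I$ with $F^n\nsubseteq I'$ for all $n$, and put $x=\sum_{f\in F}f$. It suffices to find a module annihilated by $I'$ and generated by an element $m\neq 0$ with $mx=m$. Indeed, Lemma~\ref{zorn} then gives a simple module annihilated by $I'$ but not by some $f\in F$. An idempotent $e$ in an apex of this module would satisfy $e\leJ f$. It would thus lie in $I$, and hence in $I'$, which is absurd.

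Suppose first that $k$ is not a ring. Apply Lemma~\ref{dichotomy} to the right $k$-module $k$. Since $1$ has no additive inverse, $W=k/{\approx}$ contains an element $w\neq 0$ with $w+w=w$. The functions $\p\colon S^1\to W$ form a $kS$-module, with pointwise $k$-module structure and $(\p s)(t)=\p(st)$. Define
\[m(t)=\begin{cases} w & \text{if } F^nt\nsubseteq I' \text{ for all } n\geq 1,\\ 0 & \text{otherwise.}\end{cases}\]
Then $m(1)=w$. Also $m$ vanishes on $I'$, so $I'$ annihilates the submodule generated by $m$. Now $(mx)(t)=\sum_{f\in F}m(ft)$, which is $0$ if for each $f\in F$ there is $n$ with $F^nft\subseteq I'$, and is $w$ otherwise. Since $F$ is finite and $I'$ is an ideal, the first case occurs exactly when $F^{n+1}t\subseteq I'$ for some $n$. Thus $mx=m$.

Suppose now that $k$ is a ring of characteristic zero. The ring $A=kS^1/kI'$ has $k$-basis $S^1\setminus I'$. The module $A/(1-x)A$, with $m$ the image of $1$, has the required properties provided it is non-zero. If it is zero, then $y=1+xy$ for some $y=\sum y_ss\in A$. Let $D$ be the finite support of $y$. Comparing coefficients gives $y_1=1$ and
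\begin{equation}\label{recursion}
y_s=\sum_{(f,d)\in F\times D,\ fd=s}y_d\qquad (s\in S\setminus I').
\end{equation}
For $d,s\in S^1\setminus I'$, put $d\prec s$ if $s\in F^jd$ for some $j\geq 1$. This is a strict partial order, because $d=ud$ with $u\in I$ implies $d=u^nd\in I'$ for large $n$. By \eqref{recursion} and induction along $\prec$ in the finite set $D$, each $y_d$ with $d\in D$ is a positive integer multiple of $1$.

Hence no cancellation occurs in \eqref{recursion}, and $fd\in D$ whenever $f\in F$, $d\in D$ and $fd\notin I'$. A product $f_n\cdots f_1\notin I'$ of elements of $F$ now yields a chain $1\prec f_1\prec f_2f_1\prec\cdots$ of $n+1$ elements of $D$. As $n$ is arbitrary, this is impossible.
\end{proof}

Combining Theorem~\ref{haveapex} with Propositions~\ref{chains} and~\ref{nilfactor}, we arrive at the exact range of the theory.

\begin{Thm}\label{range}
Let $S$ be a semigroup and let $k$ be a semiring that is not a ring of positive characteristic. The following are equivalent:
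\begin{enumerate}
\item $S$ is apical;
\item for every semiring $k'$, every simple or minimal $k'S$-module has an apex;
\item every simple $kS$-module has an apex.
\end{enumerate}
\end{Thm}

\begin{Rmk}
When $k$ is a ring, for instance $\mathbb Q$ or $\mathbb C$, condition (3) concerns the irreducible modules. So the theorem of Izhakian, Rhodes and Steinberg fails for every non-apical semigroup, even if one asks only about irreducible modules over commutative semirings. We do not know whether ``simple'' can be replaced by ``irreducible'' in (3) when $k=\mathbb B$.
\end{Rmk}

\section{Construction of the simple and minimal modules}
Let $k$ be any semiring and $J$ a primitive $\mathscr J$-class, with $e,G,R,L$ as in Fact~\ref{rees}. Let $V$ be a $kG$-module.

Choose a set $T\ni e$ of representatives of the $G$-orbits on $R$. Let $\Ind(V)=V\otimes_{kG}kR$ be the direct sum of copies $V\otimes t$ of the $k$-module $V$, for $t\in T$, and write $v\otimes gt=vg\otimes t$ for $g\in G$. Let $\Coind(V)$ be the $k$-module of all maps $\p\colon L\to V$ with $\p(lg)=\p(l)g$ for $g\in G$. These are $kS$-modules annihilated by $\Jn$, the actions being
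\[(v\otimes r)s=\begin{cases}v\otimes rs & rs\in R\\ 0&\text{otherwise,}\end{cases}\qquad
(\p s)(l)=\begin{cases}\p(sl)& sl\in L\\ 0&\text{otherwise.}\end{cases}\]
The sandwich matrix of $J$ defines a map $C\colon\Ind(V)\to\Coind(V)$ by
\[C(v\otimes r)(l)=\begin{cases}v(rl)& rl\in G\\ 0&\text{otherwise.}\end{cases}\]
It is a homomorphism, because $rsl\in G$ forces both $rs\in R$ and $sl\in L$. Put $\hat v=C(v\otimes e)$, so that $\hat v(e)=v$, and let $\hat V=\{\hat v\mid v\in V\}$. We shall use the submodules
\[K=C^{-1}(0),\qquad \til V=\mathop{\mathrm{Im}}C,\qquad
\ov V=\{\p\in\Coind(V)\mid \p+\psi\in\til V\text{ for some }\psi\in\til V\}.\]

\begin{Lemma}\label{identities}
For $x\in\Ind(V)$, $\p\in\Coind(V)$ and $l\in L$, one has
\begin{equation}\label{probe}
xl=C(x)(l)\otimes e\qquad\text{and}\qquad \p l=\widehat{\p(l)}.
\end{equation}
The $kG$-modules $\Ind(V)e=V\otimes e$ and $\Coind(V)e=\hat V$ are isomorphic to $V$, and they generate $\Ind(V)$ and $\til V$, respectively.

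If $M$ is annihilated by $\Jn$ and $V=Me$, then $\alpha(v\otimes r)=vr$ and $\beta(m)(l)=ml$ define homomorphisms
\[\Ind(V)\xrightarrow{\ \alpha\ }M\xrightarrow{\ \beta\ }\Coind(V)\]
with composite $C$.
\end{Lemma}
\begin{proof}
For $r\in R$, the product $rl$ lies in $eSe$, so it is in $R$ exactly when it is in $G$. This gives the first identity. For the second, let $l'\in L$, so that $ll'=l(el')$. If $el'\in G$, both sides take the value $\p(l)(el')$ at $l'$. Otherwise $el'\in\Jn$ and both sides vanish at $l'$.

Taking $l=e$ identifies $\Ind(V)e$ and $\Coind(V)e$. The statement on generation follows from $v\otimes r=(v\otimes e)r$. The last paragraph holds because $eS\setminus R$, $Se\setminus L$ and $eSe\setminus G$ annihilate $M$.
\end{proof}

We can now prove the classification. For finite $S$ and commutative $k$, items (1), (3) and (4) are contained in~\cite[Section~3]{IRS}.

\begin{Thm}\label{main}
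Let $S$ be a semigroup, $k$ a semiring and $J$ a primitive $\mathscr J$-class, with idempotent $e$ and maximal subgroup $G$.
\begin{enumerate}
\item If $M$ is a simple (minimal, irreducible) $kS$-module with apex $J$, then $Me$ is a simple (minimal, irreducible) $kG$-module.
\item If $V$ is a simple $kG$-module, then the simple $kS$-modules $M$ with apex $J$ and $Me\cong V$ are, up to isomorphism, exactly the submodules of $\Coind(V)$ with $\til V\subseteq M\subseteq\ov V$.
\item If $V$ is a minimal $kG$-module, then the minimal $kS$-modules $M$ with apex $J$ and $Me\cong V$ are, up to isomorphism, exactly the quotients of $\Ind(V)$ by congruences $\rho\subseteq\ker C$ with zero class $K$.
\item If $V$ is an irreducible $kG$-module, then $\til V$ is, up to isomorphism, the only irreducible $kS$-module $M$ with apex $J$ and $Me\cong V$.
\end{enumerate}
If $S$ is apical, then every simple or minimal $kS$-module arises in this way from exactly one regular $\mathscr J$-class. In particular, the irreducible $kS$-modules correspond bijectively to the pairs $(J,V)$ with $J$ regular and $V$ an irreducible module over its maximal subgroup.

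If $S$ is not apical and $k$ is not a ring of positive characteristic, then some simple $kS$-module does not arise in this way.
\end{Thm}
\begin{proof}
For (1), note that $Me\neq 0$. If $M$ is minimal and $0\neq v\in Me$, then $M=v\,kS^1$, and so $Me=v\,k(eSe)=v\,kG$. Thus $Me$ is minimal.

Suppose that $M$ is simple and that $\rho$ is a congruence on $Me$. Put $m\mathrel{\rho'}m'$ if $ml\mathrel{\rho}m'l$ for all $l\in L$. This is a congruence on $M$, since $sl\in L\cup\Jn$ for $s\in S$. It restricts to $\rho$ on $Me$, since $e\in L$ and $eL\subseteq G\cup\Jn$. As $\rho'$ is equality or universal, so is $\rho$.

For (2), let $M$ be simple with apex $J$ and identify $Me$ with $V$. The map $\beta$ is non-zero, hence injective, and its image contains $\beta(\alpha(\Ind(V)))=\til V$. So we may assume that $\til V\subseteq M\subseteq\Coind(V)$. Congruence modulo $\til V$ on $M$ is not equality and is therefore universal. This says that $M\subseteq\ov V$.

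Conversely, suppose that $\til V\subseteq M\subseteq\ov V$. Then $Me=\hat V\cong V$, and so $M$ has apex $J$. Let $\equiv$ be a congruence on $M$ with $\p\equiv\p'$ and $\p\neq\p'$. Choose $l\in L$ with $\p(l)\neq\p'(l)$. By \eqref{probe}, the elements $\p l\equiv\p'l$ are distinct and lie in $\hat V$. Since $V$ is simple, all of $\hat V$ is congruent to $0$, and hence so is all of $\til V$. For any $\xi\in M$ there is $\psi\in\til V$ with $\xi+\psi\in\til V$, and then $\xi\equiv\xi+\psi\equiv 0$. Thus $M$ is simple.

For (3), let $M$ be minimal with apex $J$ and $Me=V$. Then $\alpha$ is surjective, and $\ker\alpha\subseteq\ker C$ because $C$ factors through $\alpha$. By \eqref{probe}, $e$ annihilates the submodule $\alpha(K)$. This submodule is therefore proper, and so it is $0$. Hence $\ker\alpha$ has zero class $K$.

Conversely, let $M=\Ind(V)/\rho$ with $\rho$ as stated. Since $C$ is injective on $V\otimes e$, we have $Me\cong V$, and $M$ has apex $J$. If $x\in\Ind(V)$ has non-zero image in $M$, then $v=C(x)(l)\neq 0$ for some $l\in L$. By \eqref{probe} we have $xl=v\otimes e$, and this element generates $\Ind(V)$ because $V$ is minimal. Thus $M$ is minimal.

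For (4), the module $\til V\cong\Ind(V)/\ker C$ is simple by (2) and minimal by (3). If $M$ is irreducible with apex $J$ and $Me=V$, then $\alpha$ is surjective and $\beta$ is injective, so $M\cong\mathop{\mathrm{Im}}C=\til V$.

The final assertions follow from Theorems~\ref{haveapex} and~\ref{range}.
\end{proof}

\section{The case of idempotent addition}
Let $k^{\Delta}$ be the ring of differences of $k$, which may be zero. A $kG$-module $V$ that is an additive group is the same thing as a $k^{\Delta}G$-module, and its congruences correspond to its $k^{\Delta}G$-submodules. For such a $V$, the modules $\til V$ and $\Ind(V)$ are additive groups. So $\ov V=\til V$, and $\ker C$ is the only congruence with zero class $K$. Items (2) and (3) of Theorem~\ref{main} then produce the single module $\til V$.

We now show that in the remaining case the group acts trivially on any simple module. For finite groups compare~\cite[Proposition~4.2]{IRS} and~\cite{Chen}, and for modules over commutative semirings compare~\cite{JK}.

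\begin{Prop}\label{nogroups}
Let $G$ be any group and let $V$ be a simple $kG$-module that is not an additive group. Then $V$ has idempotent addition, $G$ acts trivially, and the identity is the only non-zero endomorphism of $V$. If $k$ is commutative, then $V\cong\mathbb B$, with $k$ acting through a homomorphism $k\to\mathbb B$.
\end{Prop}
\begin{proof}
By Lemma~\ref{dichotomy}, addition is idempotent and elements are determined by their annihilators in $kG$. A sum in $V$ vanishes only if each term does, and $G$ acts by automorphisms. Hence $\sum c_hh\in kG$ annihilates $v$ if and only if $vc_h=0$ for all $h$. This condition is unchanged when $v$ is replaced by $vg$, so $vg=v$.

A non-zero endomorphism is injective. It therefore preserves annihilators and is the identity. If $k$ is commutative, each $c\in k$ acts as an endomorphism, hence as zero or the identity. This defines a homomorphism $k\to\mathbb B$. All non-zero elements of $V$ now have the same annihilator, so $V$ has two elements.
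\end{proof}

For finite groups, the same reduction is available for minimal modules.

\begin{Prop}\label{finitegroups}
Let $G$ be a finite group acting non-trivially on a $kG$-module $V$. Then $V$ is minimal if and only if it is simple, and in that case it is a simple $k^{\Delta}G$-module.
\end{Prop}
\begin{proof}
The fixed points form a proper submodule $V^G$. If $V$ is minimal, then $V^G=0$. If $V$ is simple, then it is an additive group by Proposition~\ref{nogroups}, and $V^G$ is a proper $k^{\Delta}G$-submodule, so again $V^G=0$. In both cases $\sum_{g\in G}vg=0$ for all $v$, so $v\,kG$ contains an additive inverse of $v$. Thus every submodule is an additive group, and submodules correspond to congruences.
\end{proof}

For a primitive class $J$, let $G_J$ be its maximal subgroup and put $A_J=L/G_J$; this set indexes the $\mathscr R$-classes of $J$. If $V$ is a $k$-module with idempotent addition and trivial action of $G_J$, then $\Coind(V)=V^{A_J}$. In this case $\ov V$ consists of the functions bounded above by an element of $\til V$.

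\begin{Thm}\label{list}
Let $S$ be apical and let $k$ be any semiring. As $J$ runs over the regular $\mathscr J$-classes and $V$ over isomorphism classes, each simple $kS$-module occurs exactly once in the following list:
\begin{enumerate}
\item the modules $\til V$, where $V$ is a simple $k^{\Delta}G_J$-module;
\item the submodules $M\subseteq V^{A_J}$ with $\til V\subseteq M\subseteq\ov V$, where $V$ is a simple $k$-module with idempotent addition.
\end{enumerate}
The irreducible members of the list are the modules $\til V$ for which $V$ is also minimal over $kG_J$.
\end{Thm}
\begin{proof}
In view of Theorem~\ref{main} and Proposition~\ref{nogroups}, only the absence of repetitions needs proof. A module determines its apex $J$ and the isomorphism class of $V$. Let $f\colon M\to M'$ be an isomorphism between two modules in (2) with the same $J$ and $V$. It restricts to an automorphism of $Me=\hat V=M'e$, which is the identity by Proposition~\ref{nogroups}. So $f(\p)l=f(\p l)=\p l$ for all $\p\in M$ and $l\in L$. By \eqref{probe} we get $f(\p)=\p$, and hence $M=M'$.
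\end{proof}

Over a commutative semiring the second family is purely combinatorial. The \emph{rows} of $J$ are the sets $\{lG_J\mid rl\in G_J\}\subseteq A_J$, for $r\in R$. The semigroup acts on subsets of $A_J$ by
\[Xs=\{lG_J\mid sl\in L\text{ and }slG_J\in X\}.\]
Taking $V=\mathbb B$ in Theorem~\ref{list} gives the following.

\begin{Cor}
Let $S$ be apical and $k$ commutative. The simple $kS$-modules that are not additive groups correspond bijectively to the triples $(J,\chi,\mathscr F)$ such that:
\begin{enumerate}
\item $J$ is a regular $\mathscr J$-class and $\chi\colon k\to\mathbb B$ is a homomorphism;
\item $\mathscr F$ is an $S$-invariant family of subsets of $A_J$ that is closed under finite unions and contains $\emptyset$ and all the rows;
\item each member of $\mathscr F$ is covered by finitely many rows.
\end{enumerate}
The module is $\mathscr F$ under union, with $k$ acting through $\chi$. It is irreducible if and only if $\mathscr F$ consists of the finite unions of rows.
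\end{Cor}

\begin{Example}
Let $S$ be a left zero semigroup. There is one $\mathscr J$-class, with $A_J=S$, and its only row is $S$. The set $Xs$ is $S$ if $s\in X$ and is empty otherwise. So every union-closed family of subsets of $S$ containing $\emptyset$ and $S$ is a simple $\mathbb BS$-module, and no two of these modules are isomorphic. Only $\{\emptyset,S\}$ is irreducible.
\end{Example}

\section{Positive characteristic}\label{poschar}
It remains to justify the hypothesis on $k$ in Theorem~\ref{range}. By Proposition~\ref{chains}, only (A3) is at issue. For a semigroup $N$ with zero $\theta$, let $k_0N=kN/k\theta$ be the contracted semigroup ring.

\begin{Thm}\label{charp}
There is an infinite nil semigroup $N$ on three generators such that $k_0N$ is a nil ring for every commutative ring $k$ of positive characteristic. The semigroup $N$ is not apical, but for each such $k$ every simple $kN$-module has an apex.
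\end{Thm}

Finitely generated nil algebras that are not nilpotent were first constructed by Golod~\cite{Golod}. The finitely presented example over $\mathbb F_2$ in~\cite{OpenAI} is defined by relations that equate words with one another or with zero, and so it already provides such a semigroup for $k=\mathbb F_2$. That work uses a hierarchy of blocks, cancels matrix weights by summing over permutations, and counts factors with a central variable. We use the same three devices and claim no novelty for them. Since we do not need a finite presentation, a short construction handles all positive characteristics at once.

Let $\Sigma=\{a,b,z\}$, and put $\tau(z)=aa$, $\tau(a)=ab$ and $\tau(b)=bb$. For $i\geq 1$, set $r=i+1$ and $y_j=a^{j-1}ba^{r-j}$ for $1\leq j\leq r$. For $c\in\Sigma$ define
\[\Theta_i(c)=\{z\,\tau(c)\,y_{\sigma(1)}\cdots y_{\sigma(r)}\mid \sigma\in\mathrm{Sym}(r)\}.\]
These three sets are disjoint, and each consists of $r!$ words of length $q_i=3+r^2$. Each of these words involves all three letters and has $z$ in its first position only. Define sets of words recursively by
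\[W_0(c)=\{c\},\qquad W_i(c)=\bigcup_{v\in\Theta_i(c)}W_{i-1}(v),\]
where $W_i(c_1\cdots c_n)=W_i(c_1)\cdots W_i(c_n)$.

The words in $W_i(a)\cup W_i(b)\cup W_i(z)$ are called \emph{$i$-blocks}; they have length $\ell_i=q_1\cdots q_i$. By induction on $i$, the sets $W_i(v)$ for distinct words $v$ are non-empty and disjoint. For $j\geq i$, each $W_j(c)$ is a union of sets of the form $W_i(v)$, and each $i$-block is a factor of a $j$-block. Let $\Lambda$ be the set of non-empty factors of blocks.

\begin{Lemma}\label{blocks}
\begin{enumerate}
\item In a product of $i$-blocks, every occurrence of an $i$-block is preceded by a number of letters divisible by $\ell_i$.
\item If $w,w'\in W_i(c)$ and $pwp'\in\Lambda$, then $pw'p'\in\Lambda$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We prove (1) by induction, the case $i=0$ being trivial. A product of $i$-blocks lies in $W_{i-1}(v)$ for some product $v$ of words from the sets $\Theta_i(c)$. An $i$-block begins with a word of $W_{i-1}(z)$. By induction and disjointness, an occurrence of such a word corresponds to a letter $z$ of $v$. The number of letters of $v$ before any $z$ is divisible by $q_i$, and (1) follows.

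For (2), the word $pwp'$ is a factor of a $j$-block $u$ with $j\geq i$, say $u\in W_i(v)\subseteq W_j(c')$. By (1) and disjointness, the occurrence of $w$ corresponds to a letter $c$ of $v$. Replacing it by $w'$ gives another word of $W_i(v)$, which is again a block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{charp}]
The words outside $\Lambda$ form an ideal of $\Sigma^+$, which contains $zz$. Let $N$ be the quotient of $\Sigma^+$ by the congruence generated by identifying all words outside $\Lambda$, and identifying all words within each $W_i(c)$. By Lemma~\ref{blocks}(2), the words outside $\Lambda$ form exactly one class, the zero $\theta$ of $N$. The words in any other class have a common length. As $\Lambda$ contains words of every length, $N$ is infinite, and for each $n$ some product of $n$ generators differs from $\theta$.

Let $k$ be a commutative ring of characteristic $n>0$, and let $0\neq g=\sum g_uu\in k\Sigma^+$. We must show that the image of $g$ in $k_0N$ is nilpotent. Let $P$ be the set of proper prefixes of words in the support of $g$, including the empty word $\varepsilon$, and let $d=|P|$. For $c\in\Sigma$, define a $P\times P$ matrix $\mu(c)$ over $k[t]$ as follows. Its $(p,pc)$ entry is $1$ whenever $pc\in P$, its $(p,\varepsilon)$ entry is $g_{pc}t$, and all other entries are $0$. Extend $\mu$ multiplicatively to words. Paths from $\varepsilon$ to $\varepsilon$ record factorizations into words of the support. Hence, for $u\in\Sigma^+$,
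\begin{equation}\label{coefficient}
\text{the coefficient of $u$ in $g^m$ is the coefficient of $t^m$ in }\mu(u)_{\varepsilon,\varepsilon}.
\end{equation}

Choose $i\geq 1$ with $r=i+1>(n-1)d^2$. Any $d\times d$ matrices $Y_1,\ldots,Y_r$ over $k[t]$ satisfy
\[\sum_{\sigma\in\mathrm{Sym}(r)}Y_{\sigma(1)}\cdots Y_{\sigma(r)}=0.\]
Indeed, by multilinearity we may assume that the $Y_j$ are matrix units. Then some $n$ of them are equal, and the sum is a multiple of $n!$.

The map $\nu(v)=\sum_{w\in W_{i-1}(v)}\mu(w)$ is multiplicative in $v$. Therefore, for each $c\in\Sigma$,
\begin{equation}\label{cancel}
\sum_{w\in W_i(c)}\mu(w)=\nu(z\tau(c))\sum_{\sigma\in\mathrm{Sym}(r)}\nu(y_{\sigma(1)})\cdots\nu(y_{\sigma(r)})=0.
\end{equation}

A word $u\in\Lambda$ of length at least $2\ell_i$ is a factor of a product of $i$-blocks. So $u=pwp'$ with $w$ an $i$-block and $|p|<\ell_i$, and this factorization is unique by Lemma~\ref{blocks}(1). By Lemma~\ref{blocks}(2), these words are thus partitioned into sets of the form $pW_i(c)p'$. Each such set maps to a single element of $N$. By \eqref{coefficient} and \eqref{cancel}, the coefficients in $g^m$ of its words add up to zero.

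If $m\geq 2\ell_i$, all words occurring in $g^m$ have length at least $2\ell_i$, and those outside $\Lambda$ map to zero. Hence $g^m$ vanishes in $k_0N$, and $k_0N$ is nil. In particular $N$ is a nil semigroup. The nil factor $N/\{\theta\}$ is not locally nilpotent, so $N$ is not apical.

Finally, let $M$ be a simple $kN$-module. The central idempotent $\theta$ acts as the identity or as zero. In the first case the annihilator is empty and $\{\theta\}$ is an apex. In the second case $M$ is a simple module over $k_0N$, so $m=mx$ for some $m\neq 0$ and $x\in k_0N$. This is impossible, as $x$ is nilpotent.
\end{proof}

Together with Theorem~\ref{range}, this identifies the commutative semirings that detect apical semigroups.

\begin{Cor}
Let $k$ be a commutative semiring. The semigroups all of whose simple modules over $k$ have an apex are exactly the apical ones if and only if $k$ is not a ring of positive characteristic.
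\end{Cor}

\end{document}
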